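\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathrm H}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ave}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fractional powers without $A_\infty$ conditions]{Two-weight estimates without $A_\infty$ conditions for fractional operators beyond Calder\'on--Zygmund theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
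Let $L$ be an operator on $L^2(\R^n)$ whose semigroup satisfies $L^{p_0}$--$L^{q_0}$ off-diagonal estimates of order $\kappa$. Bui and Zheng bounded the two-weight norm of $L^{-\alpha/\kappa}$ by a Muckenhoupt characteristic times a sum of two $A_\infty$ factors. We prove that for $1<p_0<q_0<\infty$ the Muckenhoupt characteristic alone suffices. No $A_\infty$ condition is needed, the bound is linear, and the endpoints $p=p_0$ and $q=q_0$ are allowed. If $p_0=1$ or $q_0=\infty$, the corresponding factor survives as a reverse doubling constant. The exponents are sharp. The proof rests on a self-improving property of off-diagonal estimates. Under an additional hypothesis on $L^*$, this property also gives linear bounds for commutators of every order.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of results}

A central question of weighted theory is how the norm of an operator depends on the weights. For the fractional integral $I_\alpha$, the admissible single weights were found by Muckenhoupt and Wheeden \cite{MW}, and the optimal power of their characteristic by Lacey, Moen, P\'erez and Torres \cite{LMPT}. For two weights the analogous Muckenhoupt condition is not sufficient, and something must be added to it. One can strengthen the averages \cite{SW,P}, assume reverse doubling when $p<q$ \cite{SW}, or pay with $A_\infty$ characteristics \cite{CM,FH}.

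Fractional powers of elliptic operators need not have pointwise kernel bounds, and they are bounded only in a limited range of exponents. Their one-weight theory is due to Auscher and Martell \cite{AM}. After the work of Bernicot, Frey and Petermichl \cite{BFP} on non-integral singular operators, Bui and Zheng \cite{BZ} obtained quantitative two-weight bounds for fractional powers by sparse domination. We show that, in a truly limited range, the $A_\infty$ assumptions in their theorem can be dropped.

We first describe the setting. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and $\ave{f}_{r,Q}=|Q|^{-1/r}\|f\|_{L^r(Q)}$ for $1\le r\le\infty$. Fix $\kappa>0$. We always assume:
\begin{enumerate}
\item[(A1)] $-L$ generates a bounded holomorphic semigroup on $L^2(\R^n)$.
\end{enumerate}
For $1\le p_0<q_0\le\infty$, we say that $L$ satisfies $\HH(p_0,q_0)$, with decay $\epsilon>0$, if
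\begin{equation}\label{H}
\ave{(tL)^ke^{-tL}f}_{q_0,Q}\le C_k\sum_{j\ge0}3^{-j\epsilon}\ave{f}_{p_0,3^jQ}
\end{equation}
for all integers $k\ge0$, all $t>0$, all cubes with $\ell(Q)=t^{1/\kappa}$, and all $f\in L^2$.

\begin{rem}
The assumptions (A1) and (A2) of \cite{BZ} imply ours. To get \eqref{H}, apply their $L^{p_0}$--$L^{q_0}$ bound to $f\chi_{3Q}$, and their off-diagonal bound with $\ell(Q)=t^{1/\kappa}$ to $f\chi_{3^jQ\setminus3^{j-1}Q}$ for $j\ge2$. We do not need the bounded $H_\infty$ calculus assumed there.
\end{rem}

Throughout the paper
\[
\theta:=n\Big(\frac1{p_0}-\frac1{q_0}\Big),\qquad 0<\alpha<\theta,\qquad
L^{-\alpha/\kappa}f:=\frac1{\Gamma(\alpha/\kappa)}\int_0^\infty t^{\alpha/\kappa}e^{-tL}f\,\frac{\ud t}t .
\]
For $f\in L^2\cap L^{p_0}$ the integral converges absolutely in $L^2+L^{q_0}$, by Lemma \ref{basic} below. A weight is a measurable function with values in $(0,\infty)$. Given $p,q\in[p_0,q_0]$ and weights $\mu,\lambda$, put
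\[
\frac1r=\frac1{p_0}-\frac1p,\qquad \frac1s=\frac1q-\frac1{q_0},\qquad
[\mu,\lambda]:=\sup_Q\ \ell(Q)^{\alpha-\theta}\|\mu^{-1}\|_{L^r(Q)}\|\lambda\|_{L^s(Q)} .
\]
In this notation, \cite[Theorem 1.2]{BZ} states that for $p_0<p<q<q_0$ and $\alpha=n(\frac1p-\frac1q)$,
\begin{equation}\label{BZ}
\|\lambda L^{-\alpha/\kappa}f\|_q\lesssim[\mu,\lambda]\big([\mu^{-r}]_{A_\infty}^{1/q}+[\lambda^s]_{A_\infty}^{1/p'}\big)\|\mu f\|_p ,
\end{equation}
where $[u]_{A_\infty}=\sup_Qu(Q)^{-1}\int_QM(u\chi_Q)$. The strongest later result known to us is due to Zhang \cite{Z}. His estimate for sparse forms, which holds on spaces of homogeneous type, allows one to replace $[u]_{A_\infty}$ in \eqref{BZ} by the weak characteristic $[u]_{A_\infty^{\rm weak}}=\sup_Qu(2Q)^{-1}\int_QM(u\chi_Q)$. For fractional sparse operators with $p=q$, see also \cite{LW}.

The \emph{reverse doubling constant} $[u]_{\RD}$ is the least integer $N\ge1$ such that $u(Q)\le\frac12u(2^NQ)$ for all cubes $Q$. It is finite for every doubling weight. Integrating over the annuli $2^{j+1}Q\setminus2^jQ$ gives $\int_{2^NQ}M(u\chi_{2^NQ})\ge\frac N2u(Q)$. Hence
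\begin{equation}\label{RD}
[u]_{\RD}\lesssim[u]_{A_\infty^{\rm weak}}\le[u]_{A_\infty}.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $L$ satisfy $\HH(p_0,q_0)$, and let $p_0\le p<q\le q_0$ with $p>1$ and $q<\infty$. For all weights $\mu,\lambda$ and all $f\in L_c^\infty$,
\[
\|\lambda L^{-\alpha/\kappa}f\|_q\lesssim[\mu,\lambda]\,\Xi\,\|\mu f\|_p,
\]
where
\[
\Xi=\begin{cases}
1,&p_0>1,\ q_0<\infty,\\
[\mu^{-p'}]_{\RD}^{1/q},&p_0=1,\ q_0<\infty,\\
[\lambda^q]_{\RD}^{1/p'},&p_0>1,\ q_0=\infty,\\
[\mu^{-p'}]_{\RD}^{1/q}+[\lambda^q]_{\RD}^{1/p'},&p_0=1,\ q_0=\infty.
\end{cases}
\]
The implicit constant depends only on $n,\kappa,\alpha,\epsilon$, the exponents, and the constants in \eqref{H}.
\end{thm}

By \eqref{RD}, this contains \eqref{BZ} and its weak $A_\infty$ version. The last case is a quantitative form of the reverse doubling theorem of \cite{SW}. The main novelty lies in the other three cases, where one or both weights are subject to no condition besides $[\mu,\lambda]<\infty$.

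For a single weight and $\alpha=n(\frac1p-\frac1q)$, write $[w]=[w,w]=\sup_Q\ave{w^{-1}}_{r,Q}\ave w_{s,Q}$. Estimate \eqref{BZ} gives the power $[w]^{1+\max\{r/q,\,s/p'\}}$. We find the optimal power.

\begin{cor}\label{one}
In Theorem \ref{main}, let $\alpha=n(\frac1p-\frac1q)$. Then
\[
\|wL^{-\alpha/\kappa}f\|_q\lesssim[w]^{\Theta}\|wf\|_p,\qquad
\Theta=1+\max\Big\{\frac{p'}q\mathbf 1_{\{p_0=1\}},\ \frac q{p'}\mathbf 1_{\{q_0=\infty\}}\Big\}.
\]
If $p_0>1$ and $q_0<\infty$, then $\Theta=1$, and this cannot be lowered for any admissible $L$. In the other cases $\Theta$ cannot be lowered for $L=-\Delta$.
\end{cor}

The linear bound is false for the $(p_0,q_0)$ sparse forms used in \cite{BZ}; see Remark \ref{sparsefails}. The gain comes from the semigroup law, which forces \eqref{H} to improve.

\begin{thm}\label{self}
Let $L$ satisfy $\HH(p_0,q_0)$ with decay $\epsilon$.
\begin{enumerate}[\rm(i)]
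\item If $q_0<\infty$, then $L$ satisfies $\HH(p_0,q_1)$ for some $q_1>q_0$.
\item Suppose that $p_0>1$ and that $L^*$ satisfies $\HH(q_0',p_0')$. Then $L$ satisfies $\HH(p_1,q_1)$ for some $p_1<p_0$ and $q_1\ge q_0$, with $q_1>q_0$ if $q_0<\infty$.
\item The hypothesis on $L^*$ in {\rm(ii)} holds if $\epsilon>n/p_0'$.
\end{enumerate}
\end{thm}

If $1<p_0\le2$ and $\epsilon<n/p_0'$, it can be impossible to lower $p_0$ (Proposition \ref{example}). So Theorem \ref{main}, which allows every $\epsilon>0$, does not follow by enlarging the range of exponents. We prove instead that the semigroup cannot concentrate on one small cube, and we show that this weaker property suffices when $p<q$.

When both exponents can be moved, we also obtain all pairs $(p,q)$ and all commutators. For real-valued $b\in\mathrm{BMO}$ and $m\ge0$, let $T_b^mf=\sum_{k=0}^m(-1)^k\binom mkb^{m-k}T(b^kf)$.

\begin{thm}\label{comm}
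Let $1<p_0<q_0<\infty$. Suppose that $L$ satisfies $\HH(p_0,q_0)$ and $L^*$ satisfies $\HH(q_0',p_0')$. If $p_0\le p\le q\le q_0$ and $m\ge0$, then for all weights $\mu,\lambda$ and all $f\in L_c^\infty$,
\[
\|\lambda(L^{-\alpha/\kappa})_b^mf\|_q\lesssim[\mu,\lambda]\,\|b\|_{\mathrm{BMO}}^m\|\mu f\|_p .
\]
If $p_0\le q<p\le q_0$, the same holds with $[\mu,\lambda]$ replaced by $\|W\|_{pq/(p-q)}$, where
$W(x)=\sup_{Q\ni x}\ell(Q)^\alpha\ave{\mu^{-1}}_{r,Q}\ave\lambda_{s,Q}$.
\end{thm}

In \cite[Theorem 1.5]{BZ}, which concerns one weight, the power of the characteristic grows linearly with $m$. Here it equals $1$ for all $m$. We do not know whether the hypothesis on $L^*$ can be removed from Theorem \ref{comm}, and we do not treat Bloom weights.

\subsection{Some applications}
In the following examples, $L$ satisfies $\HH(p_0,q_0)$ with $1<p_0<q_0<\infty$.

\begin{enumerate}[\rm(a)]
\item \emph{Strong endpoint bounds.} Taking $\mu=\lambda=1$ and $p=p_0$ shows that $L^{-\alpha/\kappa}$ maps $L^{p_0}$ into $L^{np_0/(n-\alpha p_0)}$. In \cite[Proposition 5.2]{BZ} this is a weak type estimate.

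\item \emph{Arbitrary weights.} Let $p_0\le p<q<q_0$ and $\alpha=n(\frac1p-\frac1q)$, and write $M_s\lambda(x)=\sup_{Q\ni x}\ave\lambda_{s,Q}$. If $M_s\lambda$ is finite a.e., then $[M_s\lambda,\lambda]\le1$. This gives the Fefferman--Stein type inequality
$\|\lambda L^{-\alpha/\kappa}f\|_q\lesssim\|fM_s\lambda\|_p$.

\item \emph{Divergence form operators.} Let $L=-\operatorname{div}A\nabla$ with bounded, complex, elliptic coefficients. Let $p_\pm(L)$ be the endpoints of the interval of exponents $p$ for which the semigroup is uniformly bounded on $L^p$. By \cite{Au}, Theorems \ref{main} and \ref{comm} apply whenever $p_-(L)<p_0<q_0<p_+(L)$. For such pairs it is already known that the exponents can be enlarged. Theorem \ref{self} and Lemma \ref{basic}(a) add that $\HH(p_0,p_+(L))$ always fails when $p_+(L)<\infty$.

\item \emph{Self-adjoint operators.} If $L=L^*$ and $q_0=p_0'$, the hypothesis on $L^*$ is automatic, however small $\epsilon$ is. Generalized Hardy operators, discussed in \cite[Section 1.2]{BZ}, are examples of self-adjoint operators with only polynomial decay.
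\end{enumerate}

Section 2 dominates $L^{-\alpha/\kappa}$ and its commutators by dyadic forms that record non-concentration. Section 3 proves the two-weight estimate for these forms, and Section 4 treats commutators. In Section 5 we establish the required properties of the semigroup and deduce the theorems above. Section 6 deals with sharpness.

\section{A dyadic domination for commutators}

We write $(f,g)=\int f\bar g$ and $f_Q=|Q|^{-1}\int_Qf$. Distances are measured in the maximum norm. Put $S_0(Q)=Q$ and $S_j(Q)=3^jQ\setminus3^{j-1}Q$ for $j\ge1$. The letter $\rho$ always stands for $t^{1/\kappa}$.

Dyadic lattices are understood as in \cite{LN}. A lattice $\D$ consists of generations $\D_k$, $k\in\mathbb Z$. Each generation is a partition of $\R^n$ into congruent cubes, and is obtained by bisecting the sides of the cubes of the preceding one. The dyadic subcubes of $R$ form the family $\D(R)$. We use the three lattice theorem \cite[Theorem 3.1]{LN}: the family $\{3Q:Q\in\D\}$ is the union of $3^n$ dyadic lattices $\D^1,\dots,\D^{3^n}$.

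\begin{lem}\label{basic}
Let $L$ satisfy $\HH(p_0,q_0)$, let $K=(tL)^ke^{-tL}$, and let $f\in L^2$.
\begin{enumerate}[\rm(a)]
\item If $p_0\le p\le q\le q_0$, then $\|Kf\|_q\lesssim\rho^{n/q-n/p}\|f\|_p$.
\item If $\ell(Q)\ge\rho$ and $f$ vanishes within distance $D\ge\rho$ of $Q$, then
$\ave{Kf}_{q_0,Q}\lesssim(\rho/D)^\epsilon D^{-n/p_0}\|f\|_{p_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), tile $\R^n$ by cubes $I$ of side $\rho$. Each point lies in $3^{jn}$ of the cubes $3^jI$. By \eqref{H} and the inclusion $\ell^p\subset\ell^q$,
\[
\rho^{-n/q}\|Kf\|_q\le\big\|(\ave{Kf}_{q_0,I})_I\big\|_{\ell^p}
\lesssim\sum_j3^{-j\epsilon}\big\|(\ave f_{p,3^jI})_I\big\|_{\ell^p}\lesssim\rho^{-n/p}\|f\|_p .
\]
For (b), cover $Q$ by at most $(2\ell(Q)/\rho)^n$ subcubes $I$ of side $\rho$. In \eqref{H} for $I$, only the terms with $3^j\rho\ge D$ are nonzero.
\end{proof}

\begin{defn}\label{form}
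Let $\eta_1,\eta_2\ge0$. A \emph{form of type $(\eta_1,\eta_2)$} on $\D$ is a sum $\Lambda(f,g)=\sum_{R\in\D}\Lambda_R(f\chi_R,g\chi_R)$ with the following properties. Each $\Lambda_R$ is defined on $L^{p_0}(R)\times L^{q_0'}(R)$ and is a seminorm in each variable. Moreover, for all $P,P'\in\D(R)$,
\begin{equation}\label{size}
\Lambda_R(f\chi_P,g\chi_{P'})\le\ell(R)^{\alpha-\theta}\Big(\frac{\ell(P)}{\ell(R)}\Big)^{\eta_1}\Big(\frac{\ell(P')}{\ell(R)}\Big)^{\eta_2}\|f\|_{L^{p_0}(P)}\|g\|_{L^{q_0'}(P')} .
\end{equation}
We abbreviate $\Lambda_R(f\chi_R,g\chi_R)$ to $\Lambda_R(f,g)$.
\end{defn}

For example, $\sum_{R\in\mathcal S}|R|^{1+\alpha/n}\ave f_{p_0,R}\ave g_{q_0',R}$ is of type $(0,0)$ for every $\mathcal S\subset\D$.

\begin{thm}\label{dom}
Let $L$ satisfy $\HH(p_0,q_0)$. Suppose that $\gamma_1,\gamma_2\ge0$ and that
\begin{equation}\label{nc}
\|e^{-tL}(f\chi_P)\|_{L^{q_0}(P')}\lesssim\rho^{-\theta}\min\Big\{\Big(\frac{\ell(P)}\rho\Big)^{\gamma_1},\Big(\frac{\ell(P')}\rho\Big)^{\gamma_2}\Big\}\|f\|_{p_0}
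\end{equation}
for all $t>0$, all cubes $P,P'$, and all $f\in L^2$. Then there are $\zeta>0$ and forms $\Lambda^i$ of type $(\zeta\gamma_1,\zeta\gamma_2)$ on $\D^i$ such that, for $f,g\in L_c^\infty$,
\[
\big|\big((L^{-\alpha/\kappa})_b^mf,g\big)\big|\lesssim\sum_{i=1}^{3^n}\sum_{R\in\D^i}\sum_{k=0}^m\Lambda_R^i\big((b-b_R)^kf,(b-b_R)^{m-k}g\big).
\]
\end{thm}

By Lemma \ref{basic}(a), condition \eqref{nc} always holds with $\gamma_1=\gamma_2=0$.

\begin{proof}
We use a Whitney decomposition of $\R^n\times\R^n$. Call two cubes of the same generation of $\D$ adjacent if their closures meet. Let $\ell_t$ be the side length in $\D$ with $\rho\le\ell_t<2\rho$. Let $\mathcal W_t$ consist of the pairs $(Q,Q')$ of the following two kinds:
\begin{itemize}
\item adjacent cubes of side $\ell_t$;
\item non-adjacent cubes of equal side at least $\ell_t$ whose parents are adjacent.
\end{itemize}
The sets $Q\times Q'$ partition $\R^n\times\R^n$, and only finitely many of them meet a given compact set. If $\widehat Q$ is the parent of $Q$, then $Q\cup Q'\subset3\widehat Q$. For $R\in\D^i$, define
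\[
\Lambda^i_R(f,g)=\int_0^\infty t^{\alpha/\kappa}\sum_{\substack{(Q,Q')\in\mathcal W_t\\3\widehat Q=R}}\big|\big(e^{-tL}(f\chi_{Q'}),g\chi_Q\big)\big|\,\frac{\ud t}t ,
\]
at first for $f\in L^2\cap L^{p_0}$ and $g\in L^2\cap L^{q_0'}$. Split $((e^{-tL})_b^mf,g)$ according to $\mathcal W_t$. A commutator does not change when a constant is subtracted from $b$, so in each piece we may replace $b$ by $b-b_{3\widehat Q}$. Integration in $t$ gives the asserted inequality.

It remains to check \eqref{size} up to a constant factor; the forms then extend by continuity. Let $\ell=\ell(R)/6$. The sum defining $\Lambda_R^i$ has at most $12^n$ terms, and it is empty unless $\rho\le\ell$. Let $f$ and $g$ be supported in $P$ and $P'$, with $\|f\|_{p_0}=\|g\|_{q_0'}=1$, and let $B$ be one of the terms. Lemma \ref{basic}(a) for adjacent pairs, and Lemma \ref{basic}(b) for the others, give
\[
B\lesssim\ell^{-\theta}(\rho/\ell)^\epsilon .
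\]
From \eqref{nc} we also have
\[
B\lesssim\ell^{-\theta}\Big(\frac\ell\rho\Big)^{\theta+\gamma_1}\Big(\frac{\ell(P)}\ell\Big)^{\gamma_1},\qquad
B\lesssim\ell^{-\theta}\Big(\frac\ell\rho\Big)^{\theta+\gamma_2}\Big(\frac{\ell(P')}\ell\Big)^{\gamma_2}.
\]
Choose $\zeta\in(0,\frac12)$ with $(1-2\zeta)\epsilon\ge\zeta(2\theta+\gamma_1+\gamma_2)$. The geometric mean of the three bounds, with weights $1-2\zeta,\zeta,\zeta$, gives
\[
B\lesssim\ell^{-\theta}(\ell(P)/\ell)^{\zeta\gamma_1}(\ell(P')/\ell)^{\zeta\gamma_2}.
\]
Since $\int_0^{\ell^\kappa}t^{\alpha/\kappa}\frac{\ud t}t\simeq\ell^\alpha$, this proves \eqref{size}.
\end{proof}

\section{Two-weight estimates for general fractional forms}

\begin{thm}\label{forms}
Let $\Lambda$ be a form of type $(\eta_1,\eta_2)$, and let $p_0\le p<q\le q_0$ with $p>1$ and $q<\infty$. If $\eta_1>0$, put $N_1=1$. If $\eta_1=0$, assume $p>p_0$ and put $N_1=[\mu^{-r}]_{\RD}$. Similarly, put $N_2=1$ if $\eta_2>0$. If $\eta_2=0$, assume $q<q_0$ and put $N_2=[\lambda^s]_{\RD}$. Then, for $f,g\in L_c^\infty$,
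\[
\Lambda(f,g)\lesssim[\mu,\lambda]\big(N_1^{1/q}+N_2^{1/p'}\big)\|\mu f\|_p\|g/\lambda\|_{q'} .
\]
\end{thm}

For $\eta_1=\eta_2=0$, this replaces $A_\infty$ by reverse doubling in \cite[Theorem 3.2]{BZ}, in the present range of exponents. The proof does not use testing conditions. It follows the heaviest descendants of each cube, as in the heavy path decomposition of trees \cite{ST}.

Let $\nu$ be a finite measure on $\R^n$, and let $N\ge1$. For $P\in\D$, choose a cube $\pi_N(P)$ of maximal $\nu$-measure among the cubes of $\D(P)$ with side $2^{-N}\ell(P)$. Put
\[
E_N(P)=P\setminus\pi_N(P),\qquad d_N(P)=\nu(E_N(P)).
\]
The map $\pi_N$ is injective, since $P$ is the $N$-th ancestor of $\pi_N(P)$.

\begin{lem}\label{count}
For every $\tau>0$, we have $\#\{P\in\D:d_N(P)>\tau\}\le2N\nu(\R^n)/\tau$.
\end{lem}

\begin{proof}
The function $\phi(x)=\min\{x,\tau/2\}$ is subadditive on $[0,\infty)$. Therefore
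\[
\Delta(P):=\sum_{\substack{P'\in\D(P)\\\ell(P')=2^{-N}\ell(P)}}\phi(\nu(P'))-\phi(\nu(P))\ge0 .
\]
Suppose $d_N(P)>\tau$, so that $\phi(\nu(P))=\tau/2$. If $\nu(\pi_N(P))\le\tau/2$, the sum equals $\nu(P)>\tau$. Otherwise $\pi_N(P)$ contributes $\tau/2$, and the other cubes contribute at least $\phi(d_N(P))=\tau/2$. In both cases $\Delta(P)\ge\tau/2$.

The numbers $\Phi_k=\sum_{P\in\D_k}\phi(\nu(P))$ lie in $[0,\nu(\R^n)]$, and $\sum_{P\in\D_k}\Delta(P)=\Phi_{k+N}-\Phi_k$. Summing over $k$ gives $\sum_P\Delta(P)\le N\nu(\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
We may assume that $[\mu,\lambda]$, $N_1$ and $N_2$ are finite, and that $\|\mu f\|_p=\|g/\lambda\|_{q'}=1$. Let
\[
\ud\nu=\big(|\mu f|^p+|g/\lambda|^{q'}\big)\ud x,\qquad U(P)=\|\mu^{-1}\|_{L^r(3P)},\qquad V(P)=\|\lambda\|_{L^s(3P)} .
\]
Then $\nu(\R^n)=2$ and $\ell(P)^{\alpha-\theta}U(P)V(P)\lesssim[\mu,\lambda]$. For $E\subset P$, H\"older's inequality gives
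\begin{equation}\label{holder}
\|f\|_{L^{p_0}(E)}\le U(P)\nu(E)^{1/p},\qquad\|g\|_{L^{q_0'}(E)}\le V(P)\nu(E)^{1/q'} .
\end{equation}

\emph{Step 1: splitting along a path.} Fix $R\in\D$ and put $R_j=\pi_1^j(R)$. By \eqref{size}, $\Lambda_R(f\chi_{R_j},g\chi_{R_j})\to0$ as $j\to\infty$. Repeated use of subadditivity therefore gives
\begin{equation}\label{split}
\Lambda_R(f,g)\le\sum_{j\ge0}\Lambda_R\big(f\chi_{R_j},g\chi_{E_1(R_j)}\big)+\sum_{j\ge0}\Lambda_R\big(f\chi_{E_1(R_j)},g\chi_{R_{j+1}}\big).
\end{equation}

\emph{Step 2: one term.} Let $N=N_1+1$. We claim that, for $P\in\D(R)$ and measurable $A\subset P$,
\begin{equation}\label{oneterm}
\Lambda_R\big(f\chi_A,g\chi_{E_1(P)}\big)\lesssim[\mu,\lambda]\Big(\frac{\ell(P)}{\ell(R)}\Big)^{\theta-\alpha}d_1(P)^{1/q'}\sum_{l\ge0}\sigma^l\,d_N(\pi_N^l(P))^{1/p}.
\end{equation}
Here $\sigma=2^{-\eta_1}$ if $\eta_1>0$, and $\sigma=2^{-1/r}$ if $\eta_1=0$. In both cases $\sigma<1$.

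Write $P_l=\pi_N^l(P)$. The sets $E_N(P_l)$ partition $P$ up to a null set. By \eqref{size}, $\Lambda_R$ is continuous, hence countably subadditive in $f$. By \eqref{size} and \eqref{holder}, the left side of \eqref{oneterm} is at most
\[
\ell(R)^{\alpha-\theta}V(P)d_1(P)^{1/q'}\sum_{l\ge0}2^{-lN\eta_1}U(P_l)d_N(P_l)^{1/p}.
\]
So it suffices to check that $2^{-lN\eta_1}U(P_l)\le\sigma^lU(P)$. This is clear if $\eta_1>0$. If $\eta_1=0$, note that $2^{N_1}(3P_{l+1})\subset3P_l$. The definition of $N_1$ then gives $U(P_{l+1})^r\le\frac12U(P_l)^r$. This proves \eqref{oneterm}.

\emph{Step 3: summation.} Apply \eqref{oneterm} with $A=P=R_j$. For each $j$ the map $R\mapsto R_j$ is injective, and $\sum_j2^{-j(\theta-\alpha)}<\infty$. Hence the first sum in \eqref{split}, added over all $R$, is at most a constant times
\[
[\mu,\lambda]\sum_{l\ge0}\sigma^l\sum_{P\in\D}d_N(\pi_N^l(P))^{1/p}\,d_1(P)^{1/q'} .
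\]
By Lemma \ref{count}, the $k$-th largest value of $d_N$ is at most $4\min\{1,N/k\}$. The same is true of $d_N\circ\pi_N^l$, because $\pi_N^l$ is injective. The $k$-th largest value of $d_1$ is at most $4/k$. By the rearrangement inequality, the inner sum is at most a constant times
\[
\sum_{k\le N}k^{-1/q'}+N^{1/p}\sum_{k>N}k^{-1/p-1/q'}\lesssim N^{1/q}.
\]
Here we used $q<\infty$ and $\frac1p+\frac1{q'}>1$.

The second sum in \eqref{split} is handled in the same way, with $P=R_j$ and $A=R_{j+1}$, after exchanging $(f,p,U,\eta_1)$ with $(g,q',V,\eta_2)$. Since $p>1$, it contributes at most a constant times $[\mu,\lambda]N_2^{1/p'}$.
\end{proof}

\section{Weighted estimates for commutators}

Once \eqref{H} holds for a larger range, $[\mu,\lambda]<\infty$ becomes a power bump condition in the sense of \cite{N,SW,P}. The argument of this section is the usual one for such conditions.

\begin{prop}\label{bump}
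Let $1\le p_1<p_0<q_0<q_1\le\infty$, and let $L$ satisfy $\HH(p_1,q_1)$. Then the conclusions of Theorem \ref{comm} hold.
\end{prop}

\begin{proof}
Choose $p_1<p_2<p_0$ and $q_0<q_2<q_1$. For $f,g\in L_c^\infty$, put $\Phi(R)=\ave f_{p_2,R}\ave g_{q_2',R}$. Apply Theorem \ref{dom} for the pair $(p_1,q_1)$ with $\gamma_1=\gamma_2=0$. By H\"older's inequality and the John--Nirenberg theorem,
\[
\big|\big((L^{-\alpha/\kappa})_b^mf,g\big)\big|\lesssim\|b\|_{\mathrm{BMO}}^m\sum_i\sum_{R\in\D^i}\ell(R)^\alpha|R|\Phi(R).
\]

Fix $i$, and let $A=4^{n+2}$. For $k\in\mathbb Z$, let $\mathcal S_k$ consist of the maximal cubes of $\D^i$ with $\Phi>A^k$. They exist because $\Phi(R)\to0$ as $\ell(R)\to\infty$. For $P\in\mathcal S_k$ we have $\Phi(P)\le4^nA^k$, so the families $\mathcal S_k$ are disjoint. Each $R$ with $A^k<\Phi(R)\le A^{k+1}$ lies in a cube of $\mathcal S_k$, and $\sum_{R\in\D(P)}\ell(R)^\alpha|R|\simeq\ell(P)^\alpha|P|$. With $\mathcal S=\bigcup_k\mathcal S_k$, it follows that
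\begin{equation}\label{sparse}
\sum_{R\in\D^i}\ell(R)^\alpha|R|\Phi(R)\lesssim\sum_{P\in\mathcal S}\ell(P)^\alpha|P|\Phi(P).
\end{equation}
If $P'\in\mathcal S_{k+1}$ lies in $P\in\mathcal S_k$, then $\Phi(P')>16\Phi(P)$. So one of the two averages in $\Phi$ is more than four times larger on $P'$ than on $P$. Such cubes $P'$ therefore cover at most half of $P$. The uncovered parts $E_P$ are pairwise disjoint and satisfy $|E_P|\ge|P|/2$.

Define $1/p_3=1/p_2-1/r$ and $1/q_3'=1/q_2'-1/s$. Then $p_3<p$ and $q_3'<q'$, and
\[
\Phi(P)\le\ave{\mu^{-1}}_{r,P}\ave\lambda_{s,P}\ave{\mu f}_{p_3,P}\ave{g/\lambda}_{q_3',P}.
\]
Put $F=M_{p_3}(\mu f)$ and $G=M_{q_3'}(g/\lambda)$. The maximal theorem gives $\|F\|_p\lesssim\|\mu f\|_p$ and $\|G\|_{q'}\lesssim\|g/\lambda\|_{q'}$.

If $p\le q$, then $\frac1p+\frac1{q'}\ge1$, and the right side of \eqref{sparse} is at most a constant times
\[
[\mu,\lambda]\sum_{P\in\mathcal S}\|F\|_{L^p(E_P)}\|G\|_{L^{q'}(E_P)}\le[\mu,\lambda]\|F\|_p\|G\|_{q'} .
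\]
If $q<p$, it is at most $2\int WFG\le2\|W\|_{pq/(p-q)}\|F\|_p\|G\|_{q'}$. Duality completes the proof.
\end{proof}

\section{Applications to fractional powers}

Conjugating $L$ by a dilation of ratio $\rho$ and multiplying by $\rho^\kappa$ preserves \eqref{H}, with the same constants. All constants below depend on $L$ only through \eqref{H} and its analogue for $L^*$. So it suffices to prove our semigroup estimates at time $1$.

For an integer $N\ge1$, let $\Psi_t=\sum_{k<N}(tL)^ke^{-tL}/k!$. These approximations of the identity are also used in \cite{BFP,BZ}. Differentiation in $t$ gives
\[
(I-\Psi_t)e^{-L}f=\frac1{(N-1)!}\int_0^t\tau^{N-1}L^Ne^{-(1+\tau)L}f\ud\tau .
\]
By Lemma \ref{basic}(a), it follows that
\begin{equation}\label{error}
\|(I-\Psi_t)e^{-L}f\|_{q_0}\lesssim t^N\|f\|_{p_0},\qquad0<t\le1 .
\end{equation}
Thus $e^{-L}f$ is almost fixed by $\Psi_t$ for small $t$, and \eqref{H} becomes a reverse H\"older inequality for it at all small scales.

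We also need a dual form of \eqref{H}. Write $a=p_0'$ and $c=q_0'$, so that $n(\frac1c-\frac1a)=\theta$. Let $K=(tL)^ke^{-tL}$ and $\ell(Q)=\rho$, and let $f\in L^2$ be supported in $Q$. Tile $S_j(Q)$ by translates of $Q$. Lemma \ref{basic} gives $\|Kf\|_{L^{q_0}(S_j(Q))}\lesssim3^{-j\epsilon}(3^j\rho)^{-\theta}\|f\|_{p_0}$. Hence, for $h\in L^2$,
\begin{equation}\label{dual}
\|K^*h\|_{L^a(Q)}\lesssim\sum_{j\ge0}3^{-j\epsilon}(3^j\rho)^{-\theta}\|h\|_{L^c(S_j(Q))}.
\end{equation}

The next lemma is a global form of Gehring's lemma \cite{G}; see \cite{I}, and \cite{ABES} for general versions with tails. We include the standard proof.

\begin{lem}\label{gehring}
Let $1\le p_0<q_0<\infty$ and $A\ge1$. Suppose that $\|h\|_{q_0}\le A$ and $M_{q_0}h\le A(M_{p_0}h+1)$. Then $\|h\|_{q_0+\delta}\le C$, where $\delta>0$ and $C$ depend only on $n,p_0,q_0,A$.
\end{lem}

\begin{proof}
Let $\tau\ge2A$. The Calder\'on--Zygmund decomposition of $|h|^{q_0}$, the hypothesis, and the weak type of $M_{p_0}$ give
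\begin{align*}
\int_{\{|h|>\tau\}}|h|^{q_0}&\le2^n\tau^{q_0}|\{M_{q_0}h>\tau\}|\\
&\le2^n\tau^{q_0}|\{M_{p_0}h>\tau/2A\}|\le C\tau^{q_0-p_0}\int_{\{|h|>\tau/4A\}}|h|^{p_0}.
\end{align*}
For $\tau<2A$, the left side is at most $A^{q_0}$. Multiply by $\delta\tau^{\delta-1}$ and integrate over $(0,Y)$. The finite quantity $J=\int|h|^{q_0}\min\{|h|,Y\}^\delta$ then satisfies
\[
J\le(2A)^\delta A^{q_0}+\frac{C\delta}{q_0-p_0}(4A)^{q_0-p_0+\delta}J .
\]
For small $\delta$ the last term can be absorbed. Now let $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
Suppose $q_0<\infty$. Let $h=e^{-L}f$, where $f\in L^2$ and $\|f\|_{p_0}=1$. Then $\|h\|_{q_0}\lesssim1$, so $\ave h_{q_0,Q}\lesssim1$ when $\ell(Q)\ge1$. Fix $N\ge n/(\kappa q_0)$. If $\ell(Q)=\rho<1$ and $x\in Q$, then \eqref{H} and \eqref{error} give
\[
\ave h_{q_0,Q}\le\ave{\Psi_th}_{q_0,Q}+C\rho^{\kappa N-n/q_0}\lesssim M_{p_0}h(x)+1 .
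\]
By Lemma \ref{gehring}, $e^{-L}$ is bounded from $L^{p_0}$ to $L^{\tilde q}$ for some $\tilde q>q_0$. By scaling, so is $e^{-L/2}$. Write $K=L^ke^{-L}=e^{-L/2}L^ke^{-L/2}$. Since $L^ke^{-L/2}$ is bounded on $L^{p_0}$,
\begin{equation}\label{higher}
\|Kf\|_{\tilde q}\lesssim_k\|f\|_{p_0},
\end{equation}
with $\tilde q$ independent of $k$. If $q_0=\infty$, then \eqref{higher} holds with $\tilde q=\infty$.

In case (i), put $(\bar p,\bar q)=(p_0,\tilde q)$. In case (ii), the same argument applied to $L^*$ shows that $K$ maps $L^{\tilde p}$ to $L^{q_0}$ for some $\tilde p<p_0$ independent of $k$. In this case let $(1/\bar p,1/\bar q)$ be the midpoint of $(1/p_0,1/\tilde q)$ and $(1/\tilde p,1/q_0)$. In both cases $K$ maps $L^{\bar p}$ to $L^{\bar q}$, by \eqref{higher} and the Riesz--Thorin theorem.

Let $Q$ be a unit cube. By \eqref{H}, the operator $\chi_QK\chi_{S_j(Q)}$ has norm $O(3^{-j(\epsilon+n/p_0)})$ from $L^{p_0}$ to $L^{q_0}$. It has norm $O(1)$ from $L^{\bar p}$ to $L^{\bar q}$. Interpolating with a parameter $\zeta\in(0,1)$, we get the norm $O(3^{-j(1-\zeta)(\epsilon+n/p_0)})$ from $L^{p_1}$ to $L^{q_1}$, where $p_1,q_1$ are as required in (i) or (ii). For small $\zeta$,
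\[
(1-\zeta)(\epsilon+n/p_0)\ge\epsilon/2+n/p_1 .
\]
Summing over $j$ gives $\HH(p_1,q_1)$ with decay $\epsilon/2$.

Finally, \eqref{dual} implies $\ave{K^*h}_{a,Q}\lesssim\sum_j3^{-j(\epsilon-n/a)}\ave h_{c,3^jQ}$ for every $K=(tL)^ke^{-tL}$ and $\ell(Q)=\rho$. This proves (iii).
\end{proof}

When $\epsilon\le n/p_0'$, the tails in the last inequality are not summable. We then use a version of Widman's hole-filling argument \cite{W}.

\begin{prop}\label{noconc}
Let $L$ satisfy $\HH(p_0,q_0)$ with any decay $\epsilon>0$. Then \eqref{nc} holds with $\gamma_1>0$ if $p_0>1$, and with $\gamma_2>0$ if $q_0<\infty$.
\end{prop}

\begin{proof}
We prove the two bounds in \eqref{nc} separately, at time $1$. If $q_0<\infty$, then \eqref{higher} and H\"older's inequality give the second one with $\gamma_2=n/q_0-n/\tilde q$.

Now let $p_0>1$, so that $a<\infty$. Let $h=e^{-L^*}g$, where $g\in L_c^\infty$ and $\|g\|_c=1$. By duality, it suffices to prove
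\begin{equation}\label{morrey}
\|h\|_{L^a(P)}\lesssim\ell(P)^{\gamma_1}.
\end{equation}
The dual forms of Lemma \ref{basic}(a) and of \eqref{error} with $N=1$ are
\[
\|h\|_a\lesssim1,\qquad\|h-e^{-tL^*}h\|_a\lesssim t\quad(0<t\le1).
\]
In particular, we may assume $\ell(P)\le1$.

For $l\in\mathbb Z$, let $Q_l$ be the cube of side $3^{-l}$ concentric with $P$. Put $x_l=\|h\|_{L^a(Q_l\setminus Q_{l+1})}$. H\"older's inequality gives $\|h\|_{L^c(Q_l\setminus Q_{l+1})}\le3^{-l\theta}x_l$. For $i\ge0$, apply \eqref{dual} to $Q_i$ and $K=e^{-tL}$ with $t=3^{-i\kappa}$. In the term $j=0$, split $Q_i$ into the annuli $Q_l\setminus Q_{l+1}$ with $l\ge i$. This gives
\[
\|h\|_{L^a(Q_i)}\lesssim\sum_{l\ge i}3^{-(l-i)\theta}x_l+\sum_{l<i}3^{-(i-l)\epsilon}x_l+3^{-i\kappa}.
\]
Put $\gamma=\min\{\theta,\epsilon,\kappa\}$. By Jensen's inequality,
\begin{equation}\label{hole}
\sum_{l\ge i}x_l^a\le C\sum_{l\in\mathbb Z}3^{-\gamma|l-i|}x_l^a+C3^{-i\gamma},\qquad i\ge0 .
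\end{equation}

Fix an integer $J\ge0$ and $0<\delta\le\gamma/2$. Consider the finite quantity $X=\sum_{l\ge0}3^{\delta\min\{l,J\}}x_l^a$. Multiply \eqref{hole} by $3^{\delta i}$ and sum over $0\le i\le J$. The left side becomes at least $(X-\|h\|_a^a)/(3^\delta-1)$. On the right side we use $i\le\min\{l,J\}+|l-i|$, and obtain
\[
\frac{X-\|h\|_a^a}{3^\delta-1}\le C'(X+1),
\]
where $C'$ is independent of $\delta$ and $J$. Choose $\delta$ with $C'(3^\delta-1)\le\frac12$. Then $X\lesssim1$, and so
\[
\|h\|_{L^a(Q_J)}^a\le3^{-\delta J}X\lesssim3^{-\delta J}.
\]
Taking $J$ with $3^{-J-1}<\ell(P)\le3^{-J}$ gives \eqref{morrey} with $\gamma_1=\delta/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{noconc}, taking $\gamma_1=0$ if $p_0=1$ and $\gamma_2=0$ if $q_0=\infty$. Theorem \ref{dom} with $m=0$ bounds $|(L^{-\alpha/\kappa}f,g)|$ by $3^n$ forms. For these forms, $\eta_1=0$ only if $p_0=1$, and then $r=p'$. Likewise $\eta_2=0$ only if $q_0=\infty$, and then $s=q$. Theorem \ref{forms} and duality give the result.
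\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{one}]
If $p_0=1$, then $[w^{-p'}]_{A_{1+p'/s}}=[w]^{p'}$. If $q_0=\infty$, then $[w^q]_{A_{1+q/r}}=[w]^q$. Now use Theorem \ref{main}, estimate \eqref{RD}, and the inequality $[u]_{A_\infty}\lesssim_n[u]_{A_\tau}$ for $1\le\tau<\infty$ (see \cite{HP}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Combine Theorem \ref{self}(ii) with Proposition \ref{bump}.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of the sharpness in Corollary \ref{one}]
Let $T=L^{-\alpha/\kappa}$. We first show that the exponent is never smaller than $1$.

The operator $T$ does not vanish on $L_c^\infty$. Suppose it did. Then it would vanish on $L^2\cap L^{p_0}$, by density. Fix $t_0>0$ and $f,g\in L_c^\infty$, and put $\phi(t)=(e^{-(t_0+t)L}f,g)$. By Lemma \ref{basic}(a), $|\phi^{(k)}(t)|\lesssim(1+t)^{-k-\theta/\kappa}$. Let $\beta=\alpha/\kappa$, and let $N>\beta$ be an integer. Applying $T$ to $L^Ne^{-(t_0+\tau)L}f$ gives
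\[
\int_0^\infty t^{\beta-1}\phi^{(N)}(t+\tau)\ud t=0\qquad(\tau>0).
\]
Multiply by $\tau^{N-\beta-1}$ and integrate in $\tau$. By Fubini's theorem, $\int_0^\infty t^{N-1}\phi^{(N)}(t)\ud t=0$. Integration by parts then gives $\phi(0)=0$. So $e^{-t_0L}=0$ for every $t_0>0$, which is impossible.

Take $f\in L_c^\infty$ with $Tf\ne0$. Suppose that $T(f\chi_{\R^n\setminus Q})=0$ on $Q$ for every cube $Q$. Since $T$ maps $L^p$ to $L^q$, we would have $\ave{Tf}_{q,Q}\lesssim|Q|^{1/p-1/q}\|f\|_\infty$, and Lebesgue differentiation would give $Tf=0$. Hence there are a cube $Q$ and a function $f_1\in L_c^\infty$ vanishing on $Q$ such that $\|Tf_1\|_{L^q(Q)}>0$. Let $w=A\ge1$ on $Q$ and $w=1$ elsewhere. Then
\[
[w]\le A,\qquad\|wf_1\|_p=\|f_1\|_p,\qquad\|wTf_1\|_q\ge A\|Tf_1\|_{L^q(Q)}.
\]
Letting $A\to\infty$ excludes every exponent below $1$.

For the remaining cases we use the power weights of \cite{LMPT}. Assume $p>p_0$, and let $0<\delta<1$. Put $Q_j=[0,2^{-j})^n$ for $j\ge0$, and
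\[
w=|x|^{(n-\delta)/r},\qquad f=|x|^{(\delta-n)/p_0}\chi_{Q_0},\qquad F=\sup_{j\ge0}2^{-j\alpha}\ave f_{p_0,Q_j}\chi_{Q_j}.
\]
Since $[w^{-r}]_{A_1}\lesssim\delta^{-1}$, we have $[w]\lesssim\delta^{-1/r}$. Also $\|wf\|_p\simeq\delta^{-1/p}$, and $wF\gtrsim\delta^{-1/p_0}|x|^{\delta/p-n/q}$ on $Q_0$. Therefore
\begin{equation}\label{lower}
\frac{\|wF\|_q}{\|wf\|_p}\gtrsim\delta^{-1/r-1/q}\gtrsim[w]^{1+r/q}.
\end{equation}
The Laplacian satisfies $\HH(p_0,q_0)$ for every pair, with $\kappa=2$. If $p_0=1$, then $r=p'$ and $(-\Delta)^{-\alpha/2}f\gtrsim F$. After truncating $f$, we see that no exponent below $1+p'/q$ is possible. If $q_0=\infty$, duality gives the lower bound $1+q/p'$.
\end{proof}

\begin{rem}\label{sparsefails}
In this example $[w^{-r}]_{\RD}\lesssim\delta^{-1}$ and $[w^q]_{\RD}\lesssim1$. Hence the power $1/q$ in Theorem \ref{main} is optimal, and by duality so is $1/p'$. Moreover, for every $p_0$ the sparse form $\sum_j|Q_j|^{1+\alpha/n}\ave f_{p_0,Q_j}\ave g_{q_0',Q_j}$ dominates $\int F|g|$. By \eqref{lower}, this form does not obey the linear bound. So Theorem \ref{main} cannot be deduced from $(p_0,q_0)$ sparse domination alone.
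\end{rem}

We finish by showing that, for $1<p_0\le2$, the threshold $n/p_0'$ in Theorem \ref{self} cannot be lowered. The case $\epsilon=n/p_0'$ is left open.

\begin{prop}\label{example}
Let $1<p_0\le2$, $0<\epsilon<n/p_0'$ and $\kappa>\epsilon$. There is an operator $L$, similar to a nonnegative self-adjoint operator on $L^2$, which satisfies $\HH(p_0,\infty)$ with decay $\epsilon$ and has the following property. For $1\le p_1<p_0$, neither $e^{-L}$ nor $L^{-\alpha/\kappa}$ is bounded from $L^{p_1}$ to $L^1([0,1)^n)$. In particular, $\HH(p_1,q_1)$ fails for all $p_1<p_0$ and $q_1>p_1$.
\end{prop}

\begin{proof}
We use the standard dyadic cubes. Put $Q_0=[0,1)^n$ and $a=p_0'\ge2$.

\emph{Construction.} Let $M_J=\lfloor2^{J\epsilon a}J^{-2}\rfloor$. Choose $J_0\ge3$ such that $M_J\ge1$ for $J\ge J_0$. Let $(J_i)_{i\ge1}$ list each $J\ge J_0$ exactly $M_J$ times. Then $\sum_i2^{-J_i\epsilon a}\le\frac12$.

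We define families $\mathcal R_i$ and subcubes $I_R\subset R$ by induction. The family $\mathcal R_i$ consists of the dyadic subcubes of $Q_0$ of side $2^{-(J_1+\dots+J_{i-1})}$ that lie in none of the cubes $I_{R'}$ chosen earlier. For $R\in\mathcal R_i$, choose a dyadic cube $I_R\subset R$ of side $2^{-J_i}\ell(R)$. Let $h_R$ equal $\omega_{J_i}$ on one half of $I_R$, equal $-\omega_{J_i}$ on the other half, and vanish elsewhere. Here the halves are unions of children of $I_R$, and $\omega_J=2^{J(n/a-\epsilon)}\ge1$.

Let $\mathcal R=\bigcup_i\mathcal R_i$. The cubes $I_R$ are disjoint, and no cube of $\mathcal R$ lies in one of them. Their total measure is at most $\frac12$, because $\epsilon a<n$. So each $\mathcal R_i$ covers at least half of $Q_0$. For $R\in\mathcal R$ and every dyadic cube $Q$,
\begin{equation}\label{carl}
\ave{h_R}_{a,R}=\Big(\frac{\ell(I_R)}{\ell(R)}\Big)^\epsilon,\qquad
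\sum_{R\subset Q}\|h_R\|_2^2\le\sum_{R\subset Q}\|h_R\|_a^a\le|Q| .
\end{equation}

Define $\Pi f=\sum_{R\in\mathcal R}|R|^{-1}(f,h_R)\chi_R$. We have $\|\Pi^*g\|_2^2=\sum_R|g_R|^2\|h_R\|_2^2$, so $\Pi$ is bounded on $L^2$ by \eqref{carl} and the Carleson embedding theorem. Let $\E_k$ be the averaging operator over the dyadic cubes of side $2^{-k}$. If a dyadic cube contains a cube of $\mathcal R$, its indicator is orthogonal to every $h_{R'}$. Hence $\Pi^2=0$ and $\Pi\E_k\Pi=0$. Set
\[
L_0=\sum_{k\in\mathbb Z}2^{k\kappa}(\E_k-\E_{k-1}),\qquad L=(I+\Pi)L_0(I-\Pi).
\]
Since $I-\Pi=(I+\Pi)^{-1}$, the operator $L$ is similar to $L_0$ and satisfies (A1).

Let $\phi(x)=x^le^{-x}$ with $l\ge0$ an integer. Summation by parts gives
\[
\phi(tL)=\sum_kc_k\widetilde\E_k,\qquad c_k=\phi(t2^{k\kappa})-\phi(t2^{(k+1)\kappa}),
\]
where $\widetilde\E_k=\E_k+\Pi\E_k-\E_k\Pi$. Explicitly,
\begin{equation}\label{Etilde}
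\widetilde\E_kf=\E_kf-\sum_{R:\,\ell(I_R)\le2^{-k}}|R|^{-1}(f,h_R)\,\E_k\chi_R .
\end{equation}

\emph{The estimate $\HH(p_0,\infty)$.} Let $Q_k(x)$ be the dyadic cube of side $2^{-k}$ containing $x$. In \eqref{Etilde}, treat separately the cubes $R\subset Q_k(x)$ and the cubes $R\supsetneq Q_k(x)$. H\"older's inequality and \eqref{carl} give
\[
|\widetilde\E_kf(x)|\lesssim\sum_{i\le k}2^{-(k-i)\epsilon}\ave f_{p_0,Q_i(x)} .
\]
Put $y_k=2^k\rho$. Then $|c_k|\lesssim\min\{y_k^\kappa,y_k^{-n-1}\}$. Since $\kappa>\epsilon$,
\[
|\phi(tL)f(x)|\lesssim\sum_i\min\{y_i^\epsilon,y_i^{-n-1}\}\ave f_{p_0,Q_i(x)} .
\]
Let $x\in Q$, where $\ell(Q)=\rho$. If $y_i\ge1$, then $\ave f_{p_0,Q_i(x)}\lesssim y_i^n\ave f_{p_0,3Q}$. If $y_i<1$, then $\ave f_{p_0,Q_i(x)}\lesssim\ave f_{p_0,3^jQ}$ for some $j$ with $3^j\simeq1/y_i$. This proves \eqref{H} with $q_0=\infty$.

\emph{Unboundedness.} Fix $J\ge J_0$. Let $f$ be the sum of the functions $h_R$ over all $R\in\mathcal R_i$ with $J_i=J$. Then $|f|=\omega_J\chi_\Omega$, where $|\Omega|\ge\frac12M_J2^{-Jn}$. Thus $\omega_J^a|\Omega|\ge\frac14J^{-2}$.

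The function $f$ is supported in $Q_0$ and has mean zero, and $(f,h_R)\ge0$ for all $R$. By \eqref{Etilde}, $\int_{Q_0}\widetilde\E_kf\le0$ for every $k$, and $\int_{Q_0}\widetilde\E_0f=-\|f\|_2^2$. For $\phi(x)=e^{-x}$ all the $c_k$ are positive, so
\[
-\int_{Q_0}e^{-tL}f\ge\big(e^{-t}-e^{-2^\kappa t}\big)\|f\|_2^2\qquad(t>0).
\]
Integration in $t$ gives $-\int_{Q_0}L^{-\alpha/\kappa}f\gtrsim\|f\|_2^2$ as well. Finally, $p_1'>a$ and $\omega_J$ grows exponentially. Therefore
\[
\frac{\|f\|_2^2}{\|f\|_{p_1}}=\omega_J^{1-a/p_1'}\big(\omega_J^a|\Omega|\big)^{1/p_1'}\longrightarrow\infty\qquad(J\to\infty).\qedhere
\]
\end{proof}

\end{document}
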